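\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Klyachko models for ladders, one segment at a time]{Klyachko models for ladder representations,\\ one segment at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Mitra, Offen and Sayag determined which ladder representations of $\GL_n$ over a non-archimedean local field have a given Klyachko model. We give a short proof of their theorem. The symplectic case is an induction that splits off one segment and uses only the closed orbit of the symplectic group on a Grassmannian. The general case is then read off from a Jacquet module, for all ladders at once. The proof needs no meromorphic continuation, no hereditary property and no study of distinguished standard modules.
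\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H$ be a closed subgroup of a locally compact, totally disconnected group $G$, and let $\chi$ be a character of $H$. One says that a smooth complex representation $\pi$ of $G$ is \emph{$(H,\chi)$-distinguished} when $\Hom_H(\pi,\chi)\neq0$. The character is dropped from the notation if it is trivial.

We are concerned with $G_n=\GL_n(F)$, where $F$ is a non-archimedean local field whose characteristic is not $2$. Write $N_r$ for the group of upper unitriangular matrices in $G_r$, and fix a non-degenerate character $\psi$ of each $N_r$. To a decomposition $n=2k+r$ one attaches the group and character
\[
H_{2k,r}=\left\{\begin{pmatrix}h&X\\0&u\end{pmatrix}: h\in\Sp_{2k}(F),\ X\in M_{2k\times r}(F),\ u\in N_r\right\},\qquad
\psi\begin{pmatrix}h&X\\0&u\end{pmatrix}=\psi(u).
\]
An irreducible representation \emph{has a Klyachko model} if it is $(H_{2k,r},\psi)$-distinguished for some such decomposition. The two extreme cases have their own names: a representation is \emph{generic} if $k=0$, and \emph{$\Sp$-distinguished} if $r=0$.

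These models go back to Klyachko's work over finite fields \cite{Kly}. Their study over local fields began with Heumos and Rallis \cite{HR}. Offen and Sayag showed that the models are unique and disjoint \cite{OS3} and, with the help of automorphic forms, that every irreducible unitary representation has one \cite{OS1,OS2}. Mitra, Offen and Sayag \cite{MOS} then settled the question by local means for the ladder representations of Lapid and M\'inguez \cite{LM}, a class that includes all Speh representations. The purpose of this paper is to prove their classification more simply.

\subsection{Main Results}

Fix an irreducible cuspidal representation $\rho$ of $G_d$ and put $\nu=|\det|$. For integers $a\le b+1$ let $[a,b]$ denote the segment $\{\nu^a\rho,\dots,\nu^b\rho\}$, which is empty if $a=b+1$. Its length is $\ell([a,b])=b-a+1$, and $\nu[a,b]=[a+1,b+1]$. The irreducible representation with Langlands data a multi-set of segments $\m$ is written $L(\m)$; see \S\ref{ss:Langlands}.

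A \emph{ladder} is a set $\m=\{\Delta_1,\dots,\Delta_t\}$ of non-empty segments $\Delta_i=[a_i,b_i]$ with
\[
a_1>\dots>a_t,\qquad b_1>\dots>b_t .
\]
We always number a ladder in this way, and we allow $t=0$.

\begin{theorem}[$\Sp$-distinction]\label{thm:Sp}
For a ladder $\m=\{\Delta_1,\dots,\Delta_t\}$, the representation $L(\m)$ is $\Sp$-distinguished exactly when
\begin{equation}\label{eq:Speh}
t\text{ is even}\quad\text{and}\quad \Delta_1=\nu\Delta_2,\ \ \Delta_3=\nu\Delta_4,\ \dots,\ \Delta_{t-1}=\nu\Delta_t .
\end{equation}
\end{theorem}

A ladder is \emph{proper} if $a_i\le b_{i+1}+1$ for all $i<t$. Breaking a ladder $\m$ wherever this inequality fails produces its \emph{proper components} $\m_1,\dots,\m_p$. The factorization of $L(\m)$ into proper ladder representations is $L(\m)=L(\m_1)\times\dots\times L(\m_p)$. As in \cite{MOS}, the notation $[a',b']\vdash_r[a,b]$ means that $b=b'+1$ and $r=d(a-a'-1)\geq0$.

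\begin{theorem}[Klyachko models]\label{thm:Kl}
Let $\m=\{\Delta_1,\dots,\Delta_t\}$ be a ladder, and let $L(\m)$ be a representation of $G_n$ with $n=2k+r$.
\begin{enumerate}
\item Suppose that $\m$ is proper. Put $s=0$ for even $t$ and $s=d\,\ell(\Delta_1)$ for odd $t$. Then $L(\m)$ is $(H_{2k,r},\psi)$-distinguished exactly when there are integers $r_i$ with
\[
\Delta_{t-2i}\vdash_{r_i}\Delta_{t-2i-1}\quad(0\le i<\lfloor t/2\rfloor),\qquad r=s+\sum_i r_i .
\]
\item In general, $L(\m)$ has a Klyachko model exactly when all of $L(\m_1),\dots,L(\m_p)$ do. The value of $r$ for $L(\m)$ is then unique, and is the sum of the values for the $L(\m_j)$.
\end{enumerate}
\end{theorem}

These statements are due to Mitra, Offen and Sayag; they are Theorems 1.2 and 1.3 in the arXiv version of \cite{MOS}. That paper also has results on the hereditary property, on standard modules and on products of ladders. We neither use nor reprove those.

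\subsection{Proofs and Methods}

The hard part is to produce an invariant form on $L(\m)$ when \eqref{eq:Speh} holds. In \cite{MOS} a form is first built on the standard module, by means of the meromorphic continuation theorem of Blanc and Delorme \cite{BD}. The kernel of the map onto $L(\m)$ is a sum of other standard modules, by \cite{LM}. These are shown not to be distinguished through a classification of the orbits of an arbitrary parabolic subgroup, followed by a combinatorial study of decompositions of multi-sets.

We replace the standard module by
\[
I=L(\Delta_1)\times L(\Delta_2,\dots,\Delta_t).
\]
This representation is induced from a maximal parabolic subgroup, so it lives on a Grassmannian. Only the orbit of isotropic subspaces can carry an invariant form. That orbit is closed, so there is no extension problem, and we obtain a necessary \emph{and sufficient} condition for distinction (Lemma \ref{lem:step}).

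We apply this condition twice. Applied to $I$, it shows by induction that $I$ is distinguished exactly when \eqref{eq:Speh} holds. Next we observe that every irreducible subquotient of $I$ is again a quotient of a product of a segment and a ladder. The same condition therefore applies to it, and excludes everything except $L(\m)$.

Apart from the basic theory of Bernstein and Zelevinsky, we quote two results: the Jacquet modules of ladder representations, computed by Kret and Lapid \cite{KL} on the basis of \cite{LM}, and the disjointness of Whittaker and symplectic models \cite{HR}. Both are also used in \cite{MOS}.

\subsection{Related Works}

For $t=2$ our argument reduces to that of Heumos and Rallis \cite[Theorem 11.1]{HR}, who take a form from the closed orbit and then rule out the other subquotient. Proposition \ref{prop:Grass} is a Mackey theory computation of a familiar kind, and could be extracted from the general orbit analysis in \cite{MOS}; we prove it directly. Yang \cite{Yang} has combined maximal parabolic subgroups with the formula of Kret and Lapid in the study of linear periods. The new ingredient here is the inductive step of \S\ref{ss:proofSp}.

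The passage from symplectic to Klyachko models follows the treatment of proper ladders in \cite{MOS}. We carry it out for arbitrary ladders, which removes the need for the hereditary property. Lemma \ref{lem:generic} amounts to the computation of derivatives in \cite[Theorem 14]{LM}.

Among later papers, Sharma and Verma \cite{SV} adapt the proof of \cite{MOS} to a quaternion algebra, and Sharma \cite{Sha} develops its combinatorial part further.

\subsection{Structure of the Paper}

The quoted results are stated in \S\ref{s:prelim}. The orbit computation occupies \S\ref{s:Grass}. Theorem \ref{thm:Sp} is proved in \S\ref{s:Sp} and Theorem \ref{thm:Kl} in \S\ref{s:Kl}.

\section{Notation and preliminaries}\label{s:prelim}

\subsection{Generalities}

Representations are smooth and complex. A representation of $G_n$ has \emph{degree} $n$. The trivial representation of the trivial group $G_0$ counts as both generic and $\Sp$-distinguished. Representations of odd degree are not $\Sp$-distinguished.

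We use two elementary facts freely. A representation with a distinguished quotient is distinguished. A distinguished representation of finite length has a distinguished irreducible subquotient: take the first term of a composition series on which the form is non-zero.

\subsection{Representations of $\GL_n(F)$}

\subsubsection{Induction and Jacquet modules}\label{ss:Jac}
Let $P_{p,q}\subseteq G_{p+q}$ be the block upper triangular subgroup with Levi factor $G_p\times G_q$. Its modulus character is
\[
\delta_{P_{p,q}}(g_1,g_2)=|\det g_1|^{q}\,|\det g_2|^{-p}.
\]
We write $\times$ for normalized induction from $P_{p,q}$, and $\Jac_{p,q}$ for its left adjoint, the normalized Jacquet functor. Both are exact. For $\pi$ of degree $n$ put $\Jac\pi=\bigoplus_{p+q=n}\Jac_{p,q}\pi$.

Let $\pi,\pi'$ have finite length. By the geometric lemma (\cite[\S2.12]{BZ2}, \cite[\S1.7]{Zel}), each irreducible subquotient of $\Jac(\pi\times\pi')$ is a subquotient of some
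\[
(\alpha\times\alpha')\otimes(\beta\times\beta'),
\]
where $\alpha\otimes\beta$ and $\alpha'\otimes\beta'$ are irreducible subquotients of $\Jac\pi$ and $\Jac\pi'$.

\subsubsection{The Langlands classification}\label{ss:Langlands}
We refer to \cite{Zel} and \cite{LM} for the following. For $\Delta=[a,b]$, let $L(\Delta)$ be the unique irreducible quotient of $\nu^a\rho\times\dots\times\nu^b\rho$. Empty segments are always discarded from multi-sets.

List a multi-set $\m=\{\Delta_1,\dots,\Delta_t\}$ with non-increasing ends. Then $L(\m)$ is the unique irreducible quotient of $L(\Delta_1)\times\dots\times L(\Delta_t)$, and also the unique irreducible subrepresentation of $L(\Delta_t)\times\dots\times L(\Delta_1)$. The map $\m\mapsto L(\m)$ is a bijection onto the irreducible representations with cuspidal support in $\{\nu^i\rho:i\in\mathbb Z\}$. The cuspidal support of $L(\m)$, counted with multiplicity, is the sum of the segments of $\m$, and cuspidal supports add under $\times$.

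In particular, if no segment of $\n$ ends later than $\Delta$, exactness of induction gives
\begin{equation}\label{eq:subquot}
L(\Delta)\times L(\n)\twoheadrightarrow L(\{\Delta\}+\n)\hookrightarrow L(\n)\times L(\Delta).
\end{equation}

\subsubsection{Generic representations}\label{ss:generic}
Two non-empty segments are \emph{linked} if they can be written $[a,b]$, $[a',b']$ with $a'<a\le b'+1\le b$. By \cite[Theorem 9.7]{Zel}, $L(\m)$ is generic if and only if no two segments of $\m$ are linked. Thus every $L(\Delta)$ is generic.

By \cite[Theorem 3.2.2]{HR} (see also \cite{OS3}), an irreducible generic representation of positive degree is not $\Sp$-distinguished.

\subsubsection{Jacquet modules of ladders}
A \emph{cut} of a ladder $\m=\{[a_1,b_1],\dots,[a_t,b_t]\}$ is a sequence of integers $x=(x_1>\dots>x_t)$ with $a_i\le x_i\le b_i+1$. Its upper and lower parts are the ladders
\[
\m_x^+=\{[x_i,b_i]\}_i,\qquad \m_x^-=\{[a_i,x_i-1]\}_i .
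\]
Kret and Lapid \cite[Theorem 2.1 and Corollary 2.2]{KL} proved that
\begin{equation}\label{eq:KL}
\Jac L(\m)\simeq\bigoplus_{x\text{ a cut of }\m}L(\m_x^+)\otimes L(\m_x^-).
\end{equation}

\section{The geometric lemma on a Grassmannian}\label{s:Grass}

Let $w_n\in G_n$ be the antidiagonal permutation matrix. We realize $H=\Sp_{2n}(F)$ as the isometry group of the alternating form $\langle\ ,\ \rangle$ on $V=F^{2n}$ with matrix $\sm{0}{w_n}{-w_n}{0}$.

\begin{proposition}\label{prop:Grass}
Let $\Delta$ be a non-empty segment and $m$ the degree of $\sigma=L(\Delta)$. Let $\pi$ be a representation of $G_{2n-m}$. If $m>n$ then $\Hom_H(\sigma\times\pi,1)=0$. If $l=n-m\ge0$ then
\[
\Hom_H(\sigma\times\pi,1)\simeq\Hom_{\Sp_{2l}(F)\times G_m}(\Jac_{2l,m}\pi,\ 1\otimes\nu^{-1}\sigma).
\]
\end{proposition}

\begin{proof}
The group $P=P_{m,2n-m}$ is the stabilizer of the span $W_0$ of the first $m$ basis vectors. The map $P\gamma\mapsto W=\gamma^{-1}W_0$ identifies $P\backslash G_{2n}$ with the Grassmannian of $m$-dimensional subspaces of $V$. By Witt's theorem, the $H$-orbit of $W$ is determined by the dimension $j$ of its radical $R=W\cap W^\perp$. For each $j$, the subspaces whose radical has dimension at most $j$ form an open set.

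Filtering by support, we obtain an $H$-stable filtration of $\sigma\times\pi$ with one factor for each orbit (\cite[\S\S2.23--2.29]{BZ1}). The factor at $W$ is compactly induced from the stabilizer $H_W$. By Frobenius reciprocity, its space of $H$-invariant forms is
\begin{equation}\label{eq:orbit}
\Hom_{H_W}\bigl(\delta_P^{1/2}(\sigma\otimes\pi),\ \delta_{H_W}\bigr).
\end{equation}
Here $\delta_{H_W}$ is the modulus character, and $H_W$ acts through $\GL(W)\times\GL(V/W)$, which $\gamma$ identifies with $G_m\times G_{2n-m}$.

\smallskip
\emph{Non-isotropic orbits.} Suppose that $j<m$, and let $\lambda$ belong to \eqref{eq:orbit}. For $w\in W$ and $c\in F$, the transvection
\[
T_{w,c}(v)=v+c\langle v,w\rangle w
\]
lies in $H_W$ and acts trivially on $V/W$ and on $R$. It lies in a compact subgroup of $H_W$, so both modulus characters in \eqref{eq:orbit} are trivial on it. Hence, for each vector $u$ of $\pi$, the form $\lambda(\,\cdot\otimes u)$ on $\sigma$ is invariant under all the $T_{w,c}|_W$.

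Write $W=R\oplus E$, so that $E$ is non-zero and non-degenerate. The transvections $T_{e,c}$ with $e\in E$ generate $\Sp(E)$. For $e\in E$, $z\in R$ and $v\in W$ we have
\[
T_{e,-1}T_{e+z,1}(v)=v+\langle v,e\rangle z,
\]
and these maps generate the unipotent radical of the stabilizer of $R$ in $\GL(W)$. Thus $\lambda(\,\cdot\otimes u)$ descends to a form on $\Jac_{j,m-j}\sigma$ that is invariant under $1\times\Sp_{m-j}(F)$. By \eqref{eq:KL} for one segment, this Jacquet module is either zero or of the form $L(\Delta')\otimes L(\Delta'')$, with $L(\Delta'')$ of degree $m-j>0$. By \S\ref{ss:generic} the form vanishes. Hence $\lambda=0$.

\smallskip
\emph{The isotropic orbit.} The orbit with $j=m$ exists only if $m\le n$, which proves the first assertion. When it exists it is closed, so its factor is a quotient of $\sigma\times\pi$. We have just shown that the kernel of this quotient map has no invariant form. Therefore $\Hom_H(\sigma\times\pi,1)$ is isomorphic to \eqref{eq:orbit} for $W=W_0$.

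Put $g^*=w_m\,{}^tg^{-1}w_m$ for $g\in G_m$. The group $H_{W_0}$ is the parabolic subgroup of $H$ with elements
\[
\begin{pmatrix}g&*&*\\0&h&X\\0&0&g^*\end{pmatrix},
\]
where $g\in G_m$, $h\in\Sp_{2l}(F)$ and $X\in M_{2l\times m}(F)$ may be chosen freely. Invariance under $X$ says that a form in \eqref{eq:orbit} factors through $\sigma\otimes\delta_{P_{2l,m}}^{1/2}\Jac_{2l,m}\pi$. On the element above,
\[
\delta_P^{1/2}=\nu(g)^{l+m},\qquad \delta_{P_{2l,m}}^{1/2}=\nu(g)^{l},\qquad \delta_{H_{W_0}}=\nu(g)^{2l+m+1}.
\]
So \eqref{eq:orbit} is the space of pairings between $\nu^{-1}\sigma$ and $\Jac_{2l,m}\pi$ that are invariant when $g$ acts on the first space and $(h,g^*)$ on the second. By the theorem of Gelfand and Kazhdan (\cite[Theorem 7.3]{BZ1}), the contragredient of $\nu^{-1}\sigma$ is isomorphic to $g\mapsto(\nu^{-1}\sigma)(g^*)$. These pairings are therefore the same as $\Sp_{2l}(F)\times G_m$-maps from $\Jac_{2l,m}\pi$ to $1\otimes\nu^{-1}\sigma$.
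\end{proof}

\section{$\Sp$-distinction of ladder representations}\label{s:Sp}

\subsection{A segment times a ladder}

\begin{lemma}\label{lem:step}
Let $\n$ be a ladder, and let $\Delta$ be a non-empty segment that ends strictly later than every segment of $\n$. Then $L(\Delta)\times L(\n)$ is $\Sp$-distinguished if and only if $\n$ has first segment $\nu^{-1}\Delta$ and $L(\n-\{\nu^{-1}\Delta\})$ is $\Sp$-distinguished.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:Grass} and \eqref{eq:KL}, the product is $\Sp$-distinguished if and only if $\n$ has a cut $x$ such that $\n_x^-=\{\nu^{-1}\Delta\}$ and $L(\n_x^+)$ is $\Sp$-distinguished.

By the hypothesis on $\Delta$, only the first segment of $\n$ can contain the end of $\nu^{-1}\Delta$, and only as its own end. So $\n_x^-=\{\nu^{-1}\Delta\}$ forces the lower part to consist of the whole first segment and nothing else. This does describe a cut: if $\n=\{[a_i,b_i]\}_i$, take $x_1=b_1+1$ and $x_i=a_i$ for $i>1$. Its upper part is $\n$ with the first segment removed.
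\end{proof}

\subsection{Proof of Theorem \ref{thm:Sp}}\label{ss:proofSp}

We argue by induction on $t$, the case $t=0$ being trivial. Let $t\geq1$ and put
\[
\m'=\{\Delta_2,\dots,\Delta_t\},\qquad I=L(\Delta_1)\times L(\m').
\]
By Lemma \ref{lem:step} and the induction hypothesis for $\{\Delta_3,\dots,\Delta_t\}$, the representation $I$ is $\Sp$-distinguished if and only if \eqref{eq:Speh} holds. Since $L(\m)$ is a quotient of $I$, condition \eqref{eq:Speh} is necessary.

Now assume \eqref{eq:Speh}. Then $I$ has an $\Sp$-distinguished irreducible subquotient $\tau$. We show that $\tau\simeq L(\m)$.

In the cuspidal support of $I$, the largest element is $\nu^{b_1}\rho$, and it occurs once. Hence $\tau=L(\{\Delta\}+\n)$, where $\Delta=[a,b_1]$ is non-empty and all segments of $\n$ end before $b_1$. By the embedding in \eqref{eq:subquot} and Frobenius reciprocity, $L(\n)\otimes L(\Delta)$ is a subquotient of $\Jac\tau$, and so of $\Jac I$. By \S\ref{ss:Jac} and \eqref{eq:KL}, it is a subquotient of
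\[
\bigl(L([y,b_1])\times L((\m')_x^+)\bigr)\otimes\bigl(L([a_1,y-1])\times L((\m')_x^-)\bigr)
\]
for some $a_1\le y\le b_1+1$ and some cut $x=(x_2,\dots,x_t)$ of $\m'$.

The support of $L(\n)$ does not contain $\nu^{b_1}\rho$, so $y=b_1+1$. The left factor is then irreducible, and comparing the two factors gives:
\begin{enumerate}
\item[(a)] $\n=(\m')_x^+$; in particular, $\n$ is a ladder;
\item[(b)] $\Delta$ is the disjoint union of $\Delta_1$ and the segments of $(\m')_x^-$; in particular, $a\le a_1$.
\end{enumerate}

By the surjection in \eqref{eq:subquot}, $L(\Delta)\times L(\n)$ is $\Sp$-distinguished. By (a) we may apply Lemma \ref{lem:step}, which shows that $[a-1,b_1-1]$ belongs to $\n$. As $b_1-1=b_2$, this segment is $[x_2,b_2]$. Therefore
\[
a=x_2+1\ge a_2+1=a_1 .
\]
Now (b) shows that $\Delta=\Delta_1$ and that $(\m')_x^-$ is empty. By (a), $\n=\m'$. Thus $\tau\simeq L(\m)$. \qed

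\section{Klyachko models of ladder representations}\label{s:Kl}

Fix a ladder $\m=\{\Delta_1,\dots,\Delta_t\}$ with $\Delta_i=[a_i,b_i]$, and put $a_0=+\infty$.

\subsection{Cuts with generic lower part}

\begin{lemma}\label{lem:generic}
A sequence of integers $x=(x_1,\dots,x_t)$ is a cut of $\m$ with $L(\m_x^-)$ generic if and only if
\begin{equation}\label{eq:generic}
a_i\le x_i\le b_i+1\quad\text{and}\quad x_i<a_{i-1}\qquad(1\le i\le t).
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{eq:generic}. Then $x_i<a_{i-1}\le x_{i-1}$ for $i>1$, so $x$ is a cut. For $j<i$ we have $x_i<a_j$, so $[a_i,x_i-1]$ and $[a_j,x_j-1]$ are not linked. Hence $L(\m_x^-)$ is generic by \S\ref{ss:generic}.

Conversely, let $x$ be a cut with $x_i\ge a_{i-1}$ for some $i>1$. Then $a_i<a_{i-1}\le x_i<x_{i-1}$. So $[a_i,x_i-1]$ and $[a_{i-1},x_{i-1}-1]$ are non-empty and linked, and $L(\m_x^-)$ is not generic.
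\end{proof}

\subsection{A criterion for all ladders}

\begin{definition}
A \emph{tiling} of $\m$ is a partition of $\{1,\dots,t\}$ into blocks of the following two kinds:
\begin{itemize}
\item pairs $\{i,i+1\}$ with $b_i=b_{i+1}+1$, of weight $d(a_i-a_{i+1}-1)$;
\item singletons $\{i\}$ with $b_i+1<a_{i-1}$, of weight $d\,\ell(\Delta_i)$.
\end{itemize}
The weight of a tiling is the sum of the weights of its blocks.
\end{definition}

\begin{proposition}\label{prop:tiling}
Let $L(\m)$ have degree $2k+r$. It is $(H_{2k,r},\psi)$-distinguished if and only if $\m$ has a tiling of weight $r$.
\end{proposition}

\begin{proof}
The group $H_{2k,r}$ contains the unipotent radical of $P_{2k,r}$, on which $\psi$ is trivial. Also, $\delta_{P_{2k,r}}$ is trivial on $H_{2k,r}$. Hence
\[
\Hom_{H_{2k,r}}(L(\m),\psi)=\Hom_{\Sp_{2k}(F)\times N_r}(\Jac_{2k,r}L(\m),\,1\otimes\psi).
\]
By \eqref{eq:KL}, Lemma \ref{lem:generic} and Theorem \ref{thm:Sp}, this space is non-zero if and only if there is a sequence $x$ with the following properties:
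\begin{enumerate}
\item[(i)] $x$ satisfies \eqref{eq:generic};
\item[(ii)] the non-empty segments $[x_i,b_i]$ fall into pairs of the form $\{\nu\Gamma,\Gamma\}$;
\item[(iii)] $d\sum_i(x_i-a_i)=r$.
\end{enumerate}

Let $x$ be such a sequence. If $[x_i,b_i]$ is empty, then $b_i+1=x_i<a_{i-1}$, so $\{i\}$ is an allowed singleton. If $[x_i,b_i]=\nu[x_j,b_j]$ is one of the pairs, then $b_i=b_j+1$, which forces $j=i+1$. Moreover $a_i\le x_i=x_{i+1}+1\le a_i$ by (i). We have thus obtained a tiling, and
\begin{equation}\label{eq:x}
x_i=b_i+1\ \text{ on a singleton }\{i\},\qquad (x_i,x_{i+1})=(a_i,a_i-1)\ \text{ on a pair }\{i,i+1\}.
\end{equation}
By \eqref{eq:x}, the left side of (iii) is the weight of this tiling.

Conversely, given a tiling of weight $r$, define $x$ by \eqref{eq:x}. On a singleton, \eqref{eq:generic} holds by definition and $[x_i,b_i]$ is empty. On a pair we have $a_{i+1}\le a_i-1\le b_i-1=b_{i+1}$. So \eqref{eq:generic} holds at $i$ and $i+1$, and the two upper segments are $\Delta_i$ and $\nu^{-1}\Delta_i$. Thus (i), (ii) and (iii) hold.
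\end{proof}

\subsection{Proof of Theorem \ref{thm:Kl}}

The set $\{i\}$ is an allowed singleton exactly when $\Delta_i$ is the first segment of its proper component. The set $\{i,i+1\}$ is an allowed pair of weight $r'$ exactly when $\Delta_{i+1}\vdash_{r'}\Delta_i$.

If $\m$ is proper, the only possible tiling therefore consists of the pairs $\{t-2i-1,t-2i\}$ with $0\le i<\lfloor t/2\rfloor$, together with $\{1\}$ when $t$ is odd. Proposition \ref{prop:tiling} now gives (1).

For general $\m$, an allowed pair satisfies $a_i\le b_i=b_{i+1}+1$, so it lies within one proper component. A tiling of $\m$ is thus the same as a tiling of each $\m_j$, and the weights add. Each $\m_j$ has at most one tiling, so Proposition \ref{prop:tiling} gives (2). \qed

\begin{remark}
For a Speh representation $L(\nu^{t-1}\Delta,\dots,\nu\Delta,\Delta)$, every pair $\{i,i+1\}$ is allowed and has weight $0$. So it has a Klyachko model, with $r=0$ for even $t$ and $r=d\,\ell(\Delta)$ for odd $t$. This recovers the models found by global methods in \cite{OS1,OS2}.
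\end{remark}

\end{document}
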